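\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{THM}{Theorem}
\theoremstyle{definition}
\newtheorem{DEF}[thm]{Definition}
\newtheorem{hyp}{Assumption}
\renewcommand{\thehyp}{\Alph{hyp}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title{Dilation barriers for mean curvature flow with forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
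We give a short proof of the theorems of Kim and Kwon on mean curvature flow with
volume-dependent forcing: preservation of $\rho$-reflection, global well-posedness and
smoothness, approximation by constrained minimizing movements, and exponential convergence
for a model forcing. The flow is first solved classically, as a radial graph. Two dilates of
a classical solution are strict barriers for every value of the forcing that a set lying
between them can produce. This one fact replaces the missing comparison principle in the
proofs of reflection, of uniqueness, and of convergence of the scheme.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$. We study open sets $\Omega_t\subset\R^n$ whose boundaries obey
\begin{equation}\label{main}
V=-H+\lambda[|\Omega_t|].
\end{equation}
The normal velocity $V$ is measured outward, and $H$ is the sum of the principal curvatures,
equal to $(n-1)/r$ on a sphere of radius $r$. Formally \eqref{main} is the gradient flow of
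$$J(E)=\Per(E)-\Lambda[|E|],\qquad \Lambda'=\lambda .$$
A model case is
\begin{equation}\label{model}
V=-H+|\Omega_t|^\gamma,\qquad \gamma<-1/n .
\end{equation}

Solutions of \eqref{main} need not stay ordered, because a smaller set may be pushed outward
harder than a larger one. Kim and Kwon \cite{KK} nevertheless obtained a global theory for a
class of star-shaped data. They prove uniqueness with inf- and sup-convolutions. They construct
the flow by minimizing movements, identify the limit with a viscosity solution of a truncated
equation by doubling variables, and then remove the truncation. Their exponential rate comes
from center manifold theory.

\medskip

We reach these results by constructing the smooth solution first. Its curvature is
$O(t^{-1/2})$, which is integrable in time. As a consequence the dilates
$e^{\pm\e(t)}\Omega_t$, with $\e(t)=\delta e^{K\sqrt t}$, are strict barriers for all sets
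between them, whatever their volume (Lemma~\ref{dilation}). Reflecting the inner barrier gives
the a priori estimate needed for existence. Every viscosity solution is trapped between the two
barriers, and so is the discrete scheme. From viscosity theory we need only the definition.
The substantial outside inputs are the classical parabolic estimates stated in the Appendix
and Alexandrov's theorem.

\medskip

The hypotheses are those of \cite{KK}, and are in force throughout. Balls $B_r$ are open and
centered at the origin.

\begin{hyp}\label{A}
The function $\lambda:(0,\infty)\to\R$ is locally Lipschitz,
$\limsup_{R\to\infty}\lambda[|B_R|]/R<\infty$, and for some $\rho>0$ we have
$\lambda[s]>(n-1)/\rho$ whenever $s\le|B_{5\rho}|$.
\end{hyp}

\begin{hyp}\label{B}
The initial set $\Omega_0$ has $\rho$-reflection (Definition~\ref{defref}) for this $\rho$.
\end{hyp}

Fix $m\in(\rho,5\rho/3]$ with $\overline{B_m}\subset\Omega_0$, and put
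$r_1=(m^2-\rho^2)^{1/2}$. Solutions are meant in the viscosity sense of
Definition~\ref{defvis}.

\begin{THM}\label{T1}{\rm [Geometric properties]}
If $(\Omega_t)_{t\ge0}$ solves \eqref{main}, then every $\Omega_t$ has $\rho$-reflection and
is star-shaped with respect to the ball $B_{r_1}$.
\end{THM}

\begin{THM}\label{T2}{\rm [Well-posedness]}
Exactly one solution of \eqref{main} starts from $\Omega_0$. It is bounded on bounded time
intervals, and $\partial\Omega_t$ is $C^\infty$ for $t>0$. The constrained minimizing movements
of Definition~\ref{defmm} converge to it in Hausdorff distance, uniformly on any given
bounded time interval.
\end{THM}

\begin{THM}\label{T3}{\rm [Long-time behavior]}
For the flow \eqref{model}, the boundaries $\partial\Omega_t$, $t\ge1$, are uniformly $C^k$ for
each $k$. They converge exponentially fast, in Hausdorff distance and in each $C^k$, to a
sphere whose radius $r_\infty$ is given by $r_\infty|B_{r_\infty}|^\gamma=n-1$.
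\end{THM}

As in \cite{KK}, the scheme is constrained by star-shapedness and by a bound on the inward
speed. Here the speed bound is optional, and it is written in a one-sided form where \cite{KK}
uses a Hausdorff distance. Remark~\ref{scheme} states the exact relation between the two.

\bigskip

{\bf Literature}

\medskip

The $\rho$-reflection property is due to Feldman and Kim \cite{FK}, and its consequences in
Lemma~\ref{geom} are versions of theirs. Aleksandrov reflection was used earlier by Chow and
Gulliver \cite{CG} to bound the gradient and oscillation of evolving hypersurfaces. The use of
Assumption~\ref{A} to keep a ball inside the flow is taken from \cite{KK}. For
volume-preserving flows see \cite{KK2,KKP}. Writing a star-shaped flow as a scalar equation on
the sphere is classical \cite{Ger}, as is the $t^{-1/2}$ curvature bound for Lipschitz graphs
\cite{EH}.

Dilations were used by Soner \cite{Son} to exclude fattening for star-shaped sets, and in
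\cite{BCCN,KK} to prove uniqueness in the presence of forcing. Minimizing movements were
introduced in \cite{ATW,LS}, and comparison with smooth strict barriers is the usual way to
show their consistency \cite{ATW,ACN}. Our contribution is to make one pair of dilates absorb
the nonlocal term and serve all of these purposes.

For the exponential rate we replace the center manifold method of \cite{ES} by the decay of the
$L^2$ norm of the velocity near a stable surface. That idea is known for the volume-preserving
flow; see \cite{HY,Li}.

\bigskip

{\bf Outline of the paper}

\medskip

Section~\ref{s2} defines the solutions and constructs the barriers. Section~\ref{s3} shows that
classical solutions keep the reflection property. Existence and uniqueness are proved in
Section~\ref{s4}, convergence of the scheme in Section~\ref{s5}, and Theorem~\ref{T3} in
Section~\ref{s6}. The parabolic estimates are derived in the Appendix.

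\section{Classical and Viscosity Solutions}\label{s2}

\subsection{Definitions}
We use the following notation and elementary facts.

\smallskip

\noindent$\bullet$ $S_r$ is the class of nonempty bounded open sets that are star-shaped with
respect to each point of $B_r$, and $S_{r,R}=\{E\in S_r:E\subset B_R\}$. These classes are
closed under finite unions and intersections.

\noindent$\bullet$ A set $E\in S_{r,R}$ has the form
$\{s\theta:\theta\in\Sp,\ 0\le s<f(\theta)\}$, and we call $f$ its \emph{radial function}.
Membership in $S_r$ says that the gauge $|x|/f(x/|x|)$ is $1/r$-Lipschitz. Thus the radial
functions of $S_{r,R}$ are uniformly Lipschitz and form a compact subset of $C(\Sp)$. If
$\partial E$ is smooth, its outer normal satisfies $x\cdot\nu\ge r$, so $f$ is smooth.

\noindent$\bullet$ The signed distance is $\sd(x,E)=d(x,E)-d(x,E^C)$.

\noindent$\bullet$ \emph{Touching.} Suppose that two smoothly moving sets satisfy
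$G_t\subset G_t'$ near $(x_0,t_0)$ for $t\le t_0$, and that
$x_0\in\partial G_{t_0}\cap\partial G'_{t_0}$. Then at this point $V$ and $H$ are at least as
large for $G$ as for $G'$.

\medskip

For a moving radial function $f$ put $w=\log f$ and $W=(1+|Dw|^2)^{1/2}$. Then
$x\cdot\nu=f/W$ and $V=f_t/W$. With $\sigma$ the round metric on $\Sp$, the law \eqref{main}
becomes
\begin{equation}\label{radial}
w_t=e^{-2w}\Big[\Big(\sigma^{ij}-\frac{w^iw^j}{W^2}\Big)\nabla_{ij}w-(n-1)\Big]
+e^{-w}\,W\,\lambda\Big[\frac1n\int_{\Sp}e^{nw}\Big].
\end{equation}

\begin{DEF}
A family $(\Omega_t)_{0\le t\le T}$ given by radial functions $e^{w(\cdot,t)}$ is a
\emph{classical solution} if $w$ is continuous on $\Sp\times[0,T]$ and, for $t>0$, is
$C^{2,1}$, has bounded gradient $Dw$, and solves \eqref{radial}.
\end{DEF}

The next lemma is standard parabolic theory; its proof is in the Appendix.

\begin{lem}\label{reg}
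{\rm(a)} Let $w$ be a classical solution with $|w|+|Dw|\le L$. Then for $t>0$ and all $k\ge0$
the derivatives $D^kw$ and $D^kw_t$ exist and are continuous, and
$$|w(\theta,t)-w(\theta,s)|\le C|t-s|^{1/2},\qquad
|D^{k+2}w|+|D^kw_t|\le C_k\min\{t,1\}^{-(k+1)/2}.$$
The constants depend on $L$, $n$ and $\lambda$, but not on $T$.

{\rm(b)} For $w_0\in C^3(\Sp)$ there is a classical solution starting from $w_0$, on a time
interval whose length depends only on $n$, $\lambda$ and a bound for $\|w_0\|_{C^3}$.
\end{lem}

Given a continuous function $\eta(t)$, the level set equation for $V=-H+\eta$ is
\begin{equation}\label{level}
u_t=\cF(Du,D^2u,t),\qquad
\cF(p,X,t)=\operatorname{trace}\Big(\Big(I-\frac{p\otimes p}{|p|^2}\Big)X\Big)+\eta(t)|p|.
\end{equation}
Upper and lower stars denote semicontinuous envelopes. Note that $\cF^*(0,0,t)=0$. A bounded
function $u$ is a \emph{subsolution} if $\phi_t\le\cF^*(D\phi,D^2\phi,t)$ at each local maximum
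of $u^*-\phi$ with $t>0$ and $\phi\in C^{2,1}$. It is a \emph{supersolution} if $-u$ is a
subsolution for the forcing $-\eta$.

\begin{DEF}[\cite{CGG,KK}]\label{defvis}
Let $u_0=\chi_{\Omega_0}-\chi_{\Omega_0^C}$. A bounded function $u$ on $\R^n\times[0,\infty)$
is a \emph{viscosity solution} of \eqref{main} if $\eta(t):=\lambda[|\{u(\cdot,t)>0\}|]$ is
continuous, $u$ is a subsolution and a supersolution of \eqref{level} for this $\eta$, and
$u^*=(u_0)^*$, $u_*=(u_0)_*$ at $t=0$. Open sets $\Omega_t$ \emph{solve} \eqref{main} if
$\Omega_t=\{u(\cdot,t)>0\}$ for such a $u$.
\end{DEF}

\subsection{Dilation barriers}

\begin{lem}\label{dilation}
Let $(\Omega_t)$ be a classical solution on $[0,T]$. There is $K>0$ with the following
property. For $0<\delta\le e^{-K\sqrt T}$ set $\e(t)=\delta e^{K\sqrt t}$ and
$G_t^\pm=e^{\pm\e(t)}\Omega_t$. Then for $0<t\le T$ the velocity and mean curvature of
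$\partial G^\pm_t$ satisfy
$$\pm\big(V^\pm+H^\pm-\lambda[s]\big)>\delta\qquad\hbox{whenever }|G_t^-|\le s\le|G_t^+|.$$
\end{lem}

\begin{proof}
We have $0<\e\le1$, and the constants below do not depend on $K$ or $\delta$. On
$\partial\Omega_t$ we have $x\cdot\nu\ge c>0$ and, by Lemma~\ref{reg},
$|V|+|H|\le C/\sqrt t$. At the point $e^{\pm\e}x\in\partial G_t^\pm$,
$$V^\pm=e^{\pm\e}(V\pm\e'\,x\cdot\nu),\qquad H^\pm=e^{\mp\e}H .$$
Since $\lambda$ is locally Lipschitz, $\lambda[s]$ differs from $\lambda[|\Omega_t|]=V+H$ by at
most $C\e$. Therefore
$$\pm\big(V^\pm+H^\pm-\lambda[s]\big)\ge\frac c3\,\e'-C'\frac{\e}{\sqrt t}
=\Big(\frac{cK}6-C'\Big)\frac\e{\sqrt t}.$$
Choose $K$ so that $cK/6-C'>\sqrt T$.
\end{proof}

A small shift in time makes the barriers smooth up to $t=0$. Let $(\Omega_t)$ be a classical
solution on $[0,T+1]$, and let $G^\pm_t$ be its barriers. By continuity,
$G_\tau^-\subset\Omega_0\subset G_\tau^+$ for all $\tau>0$ that are small enough depending on
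$\delta$. For such $\tau$ and $0\le t\le T$ define
$$\Omega_t^\pm=G^\pm_{t+\tau},\qquad d^\pm(x,t)=\sd(x,\Omega^\pm_t),\qquad
\cL(t)=\{\lambda[s]:|\Omega_t^-|\le s\le|\Omega_t^+|\}.$$

\begin{cor}\label{tube}
We have $\Omega_0^-\subset\Omega_0\subset\Omega_0^+$, and the radial functions of
$\Omega_t^\pm$ converge to that of $\Omega_t$ as $\delta,\tau\to0$, uniformly on $[0,T]$. For
fixed $\delta$ and $\tau$ the functions $d^\pm$ are Lipschitz, and there is $\kappa>0$ such
that on $\{|d^\pm|\le\kappa\}$ they are $C^{2,1}$ and satisfy
\begin{equation}\label{strict}
\pm\big(\Delta d^\pm-d^\pm_t-\ell\big)\ge\delta\qquad\hbox{for all }\ell\in\cL(t).
\end{equation}
\end{cor}

\begin{proof}
The regularity follows from Lemma~\ref{reg}(a) on $[\tau,T+\tau]$. On $\partial\Omega^\pm_t$ we
have $\Delta d^\pm=H^\pm$ and $d_t^\pm=-V^\pm$, so \eqref{strict} holds there strictly. By
compactness it holds in a neighborhood.
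\end{proof}

\section{Geometry of the Flow}\label{s3}

\subsection{The reflection property}

\begin{DEF}[\cite{FK}]\label{defref}
For $e\in\Sp$ and $s\in\R$, let $\Psi_{e,s}$ be the reflection in the plane $\{x\cdot e=s\}$.
A bounded open set $\Omega$ has \emph{$\rho$-reflection} if $\overline{B_\rho}\subset\Omega$
and
\begin{equation}\label{ref}
\Psi_{e,s}(\Omega\cap\{x\cdot e>s\})\subset\Omega\qquad\hbox{for all }e\in\Sp,\ s>\rho .
\end{equation}
\end{DEF}

\begin{lem}\label{geom}
Let $\Omega$ be bounded and open, and let $\rho>0$ be arbitrary. Then \eqref{ref} is
equivalent to
\begin{equation}\label{two}
|x|^2-|y|^2\le2\rho|x-y|\qquad\hbox{for all }x\in\Omega,\ y\notin\Omega .
\end{equation}
In that case $|x|\le|y|+2\rho$ for all such $x$ and $y$. If moreover $B_m\subset\Omega$ with
$m>\rho$, then $\Omega\in S_r$ for $r=(m^2-\rho^2)^{1/2}$.
\end{lem}

\begin{proof}
For $x\ne y$, the relations $y=\Psi_{e,s}(x)$ and $x\cdot e>s$ hold exactly when
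$$e=\frac{x-y}{|x-y|},\qquad s=\frac{|x|^2-|y|^2}{2|x-y|}.$$
This gives the equivalence. The bound on $|x|$ follows from $|x-y|\le|x|+|y|$.

Let $z\in B_r$, $y\notin\Omega$ and $e=(y-z)/|y-z|$. The line through $y$ and $z$ meets $B_r$,
so $(y\cdot e)^2>|y|^2-r^2\ge\rho^2$. Also $y\cdot e>0$, as $|y|>|z|$. Hence $x=y+te$ satisfies
$|x|^2-|y|^2>2\rho t$ for each $t>0$, and $x\notin\Omega$ by \eqref{two}. Thus a ray from $z$
never returns to $\Omega$ after leaving it.
\end{proof}

\subsection{Preservation of the reflection property}
We allow a slightly larger reflection radius, in order to approximate $\Omega_0$ later. By
Assumption~\ref{A} there is $C_1>0$ with $\lambda[|B_s|]\le C_1s$ for all $s\ge\rho$.

\begin{prop}\label{apriori}
Let $\rho\le\rho'<m$. Let $(\Omega_t)$ be a classical solution on $[0,T]$ whose initial set has
$\rho'$-reflection, contains $\overline{B_m}$, and has closure in $B_R$. Then each $\Omega_t$
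has $\rho'$-reflection, and
$$\overline{B_m}\subset\Omega_t\subset B_{Re^{C_1t}} .$$
In particular $\Omega_t\in S_r$ for $r=(m^2-\rho'^2)^{1/2}$.
\end{prop}

\begin{proof}
1. Fix $e\in\Sp$ and $s>\rho'$, and write $\Psi=\Psi_{e,s}$. With $G^-_t$ from
Lemma~\ref{dilation}, consider the compact sets
$$K_t=\Psi\big(\overline{G_t^-}\cap\{x\cdot e\ge s\}\big).$$
Since $\overline{G_t^-}\subset\Omega_t$, we have $K_0\subset\Omega_0$, and
$K_t\cap\{x\cdot e=s\}\subset\Omega_t$ for all $t$. Suppose that $K_t\subset\Omega_t$ fails for
a first time $t_0>0$. It then fails at a point off the plane, where $\Psi(G_t^-)$ touches
$\Omega_t$ from inside. Reflection does not change $V$ or $H$, so touching gives
$V^-+H^-\ge\lambda[|\Omega_{t_0}|]$. This contradicts Lemma~\ref{dilation}. Hence
$K_t\subset\Omega_t$ on $[0,T]$. Each point of $\Omega_t$ lies in $G_t^-$ once $\delta$ is
small, so $\Omega_t$ satisfies \eqref{ref} with $\rho'$ in place of $\rho$.

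2. Suppose that $\partial\Omega_t$ meets $\partial B_m$ for a first time $t_0$. Touching gives
$\lambda[|\Omega_{t_0}|]\le(n-1)/m$. On the other hand
$\Omega_{t_0}\subset B_{m+2\rho'}\subset B_{5\rho}$ by Lemma~\ref{geom}, and this contradicts
Assumption~\ref{A}.

3. Let $R(t)=Re^{C_1t}$. At a first contact of $\partial\Omega_t$ with $\partial B_{R(t)}$,
touching gives $\lambda[|\Omega_t|]>R'(t)=C_1R(t)$. This is impossible, since
$|\Omega_t|=|B_s|$ for some $s\in[m,R(t)]$.
\end{proof}

\section{Existence and Uniqueness of the Flow}\label{s4}

\begin{thm}\label{exist}
There is a classical solution $(\Omega_t)_{t\ge0}$ starting from $\Omega_0$.
\end{thm}

\begin{proof}
1. Let $v=\chi_{\Omega_0}*\varphi_\e$, where $\varphi_\e\ge0$ is a mollifier supported in
$B_\e$. By Sard's theorem we may choose a regular value $c\in(0,1)$ of $v$. Then
$\Omega_0^\e=\{v>c\}$ has smooth boundary, which lies within distance $\e$ of
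$\partial\Omega_0$. Suppose that $|x|^2-|y|^2>2(\rho+\e)|x-y|$. For $|z|\le\e$ we get
$$|x-z|^2-|y-z|^2>2\rho|x-y|,$$
so $\chi_{\Omega_0}(x-z)\le\chi_{\Omega_0}(y-z)$ by \eqref{two}. Therefore $v(x)\le v(y)$, and
$\Omega_0^\e$ satisfies \eqref{two} with radius $\rho+\e$. For small $\e$ these sets thus
satisfy the hypotheses of Proposition~\ref{apriori} with $\rho'=(\rho+m)/2$ and a fixed $R$. By
Lemma~\ref{geom} their radial functions are smooth and uniformly Lipschitz, and they converge
uniformly to that of $\Omega_0$.

2. By Lemma~\ref{reg}(b), a classical solution $w^\e$ starts from $\Omega_0^\e$. Fix $T$.
Proposition~\ref{apriori} bounds $|w^\e|+|Dw^\e|$, independently of $\e$, for as long as the
solution exists in $[0,T]$. Lemma~\ref{reg}(a) then bounds its $C^3$ norm away from $t=0$. So
Lemma~\ref{reg}(b) extends it by steps of a fixed length beyond $T$, and $w^\e$ is global.

3. By Lemma~\ref{reg}(a), a subsequence of $w^\e$ converges uniformly on each
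$\Sp\times[0,T]$, and its spatial derivatives converge locally uniformly for $t>0$. By
\eqref{radial} the time derivatives converge as well. The limit is the desired solution.
\end{proof}

From now on $(\Omega_t)$ denotes this classical solution.

\begin{thm}\label{unique}
The function $\chi_{\Omega_t}-\chi_{\Omega_t^C}$ is a viscosity solution of \eqref{main}.
Every viscosity solution equals $1$ in $\Omega_t$ and $-1$ outside $\overline{\Omega_t}$, for
all $t\ge0$.
\end{thm}

\begin{proof}
1. Let $u=\chi_{\Omega_t}-\chi_{\Omega_t^C}$, and let $u^*-\phi$ have a local maximum at
$(x_0,t_0)$ with $t_0>0$. If $D\phi\neq0$ there, then $\Omega_t$ touches
$\{\phi>\phi(x_0,t_0)\}$ from inside, which gives $\phi_t\le\cF$. Suppose that $D\phi=0$. The
function $u^*$ is constant along a $C^1$ curve $(x(t),t)$ through $(x_0,t_0)$, and
$u^*(\cdot,t_0)$ is constant on a closed ball containing $x_0$. Hence $\phi_t=0$ and
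$D^2\phi\ge0$, so that $\phi_t\le\cF^*$. The supersolution property is symmetric, and the
initial conditions follow from the continuity of the radial function.

\smallskip

2. Now let $u$ be any viscosity solution, with forcing $\eta$. Fix $T$ and take the barriers of
Corollary~\ref{tube}. Let $t^*\le T$ be maximal such that $d(\eta(t),\cL(t))\le\delta$ on
$[0,t^*]$. Since $\eta(0)=\lambda[|\Omega_0|]\in\cL(0)$, we have $t^*>0$. By \eqref{strict},
\begin{equation}\label{weakbar}
\pm(\Delta d^\pm-d_t^\pm-\eta)\ge0\qquad\hbox{on }\{|d^\pm|\le\kappa,\ t\le t^*\}.
\end{equation}
Let $\zeta$ be any smooth nonincreasing function equal to $1$ on $(-\infty,0]$ and to $-1$ on
$[\kappa/2,\infty)$. For $a>0$ and $0\le t<t^*$ put
$$\phi=\zeta(d^+)+(|x|+Ct-R)_+^3+\frac{a}{t^*-t},\qquad C=n-1+\max_{[0,T]}|\eta|.$$
Here $R$ is so large that the middle term vanishes where $d^+\le\kappa$ or $|x|\le1$. Where
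$D\phi=0$ we have $D^2\phi=0$ and $\phi_t>0$. Elsewhere \eqref{weakbar} gives
$$\phi_t-\cF=|\zeta'|\,(\Delta d^+-d_t^+-\eta)
+3(|x|+Ct-R)_+^2\Big(C-\frac{n-1}{|x|}-\eta\Big)+\frac a{(t^*-t)^2}>0 .$$
So $u^*-\phi$ has no local maximum with $0<t<t^*$. It is negative at $t=0$, and it tends to
$-\infty$ as $|x|\to\infty$ or $t\to t^*$. Hence it is negative everywhere. Letting
$R\to\infty$ and $a\to0$ we find $u\le\zeta(d^+)$. The same argument applied to $-u$, $-\eta$
and $-d^-$ gives $-u\le\zeta(-d^-)$. As $\zeta$ is arbitrary,
$$u=1\ \hbox{ in }\Omega_t^-,\qquad u=-1\ \hbox{ outside }\overline{\Omega_t^+}
\qquad\hbox{for }t<t^*.$$
It follows that $\eta(t)\in\cL(t)$ for $t<t^*$, and by continuity also for $t=t^*$. Maximality
now forces $t^*=T$. Finally let $\delta,\tau\to0$.
\end{proof}

{\bf Proof of Theorem \ref{T1} and of well-posedness in Theorem \ref{T2}:}
The only open set between $\Omega_t$ and $\overline{\Omega_t}$ is $\Omega_t$. By
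Theorem~\ref{unique}, the classical solution is therefore the one and only solution of
\eqref{main}. Its properties are given by Proposition~\ref{apriori} with $\rho'=\rho$ and by
Lemma~\ref{reg}(a). \hfill$\Box$

\section{Convergence of Minimizing Movements}\label{s5}

Fix $T>0$ and $0<r_0<r_1$, and fix $R_0$ with $\overline{\Omega_t}\subset B_{R_0}$ for
$0\le t\le T$. Proposition~\ref{apriori} provides an explicit choice of $R_0$.

\begin{DEF}\label{defmm}
For $h>0$, $M\in(0,\infty]$ and $E\in S_{r_0,R_0}$ let
$$A_M(E)=\big\{F\in S_{r_0,R_0}:\ \{\sd(\cdot,E)<-Mh\}\subset F\big\},\qquad
I_h(F;E)=J(F)+\frac1h\int_{E\triangle F}d(x,\partial E)\,dx .$$
A \emph{constrained minimizing movement} is a sequence in which $E_0=\Omega_0$ and $E_{k+1}$
minimizes $I_h(\cdot\,;E_k)$ over $A_M(E_k)$.
\end{DEF}

Minimizers exist, because $A_M(E)$ contains $E$ and is compact under uniform convergence of
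radial functions, while the perimeter is lower semicontinuous. The next result completes the
proof of Theorem~\ref{T2}.

\begin{thm}\label{mm}
For any choice of the minimizers,
$$\sup_{0\le t\le T}d_H\big(\partial E_{\lfloor t/h\rfloor},\partial\Omega_t\big)\to0
\qquad\hbox{as }(h,M)\to(0,\infty).$$
No relation between $h$ and $M$ is required, and $M=\infty$ is allowed.
\end{thm}

\begin{proof}
Take the barriers of Corollary~\ref{tube}, with $\delta$ and $\tau$ so small that
$\Omega_t^\pm\in S_{r_0,R_0}$ on $[0,T]$. Let $M_0$ be a Lipschitz constant of $d^\pm$ in time.
It suffices to show that, for $M\ge M_0$ and all small $h$,
\begin{equation}\label{trap}
\Omega^-_{kh}\subset E_k\subset\Omega_{kh}^+\qquad\hbox{whenever }kh\le T .
\end{equation}
This is true for $k=0$. Assume it for $k$, and write $E=E_k$, $F=E_{k+1}$, $t=kh$ and
$t'=t+h\le T$. Then
\begin{equation}\label{order}
d^+(\cdot,t)\le\sd(\cdot,E)\le d^-(\cdot,t).
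\end{equation}
All constants and error terms below are uniform in $k$ and $M$.

\smallskip

1. Define
$$F^+=F\cap\Omega^+_{t'},\qquad F^-=F\cup\Omega^-_{t'},\qquad U^\pm=F\triangle F^\pm .$$
Clearly $F^-\in A_M(E)$. Also $F^+\in A_M(E)$, because $\sd(x,E)<-Mh$ implies
$d^+(x,t')\le\sd(x,E)+M_0h<0$.

\smallskip

2. The energy $J$ is bounded on $S_{r_0,R_0}$, so $I_h(F;E)\le I_h(E;E)$ gives
$\int_{E\triangle F}d(x,\partial E)\,dx\le Ch$. The $\sqrt h$-neighborhood of the Lipschitz
graph $\partial E$ has volume at most $C\sqrt h$. Hence $|E\triangle F|\le C\sqrt h$, and then
$|E\triangle F^\pm|\le C\sqrt h$ by the induction hypothesis. Since $\lambda[|E|]\in\cL(t)$, the
mean value theorem yields
\begin{equation}\label{vol}
\Lambda[|F|]-\Lambda[|F^\pm|]=\pm\ell^\pm|U^\pm|\qquad\hbox{with }\
d(\ell^\pm,\cL(t'))\le C\sqrt h .
\end{equation}

3. Fix a smooth function $\beta$ with $0\le\beta\le1$, supported in $(-\kappa,\kappa)$ and
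equal to $1$ on $[-\kappa/2,\kappa/2]$. Let $\xi^\pm=\beta(d^\pm)Dd^\pm$, evaluated at time
$t'$. Then $|\xi^\pm|\le1$ and $\xi^\pm=\nu$ on $\partial\Omega^\pm_{t'}$. By the inequality
$\Per(X\cup Y)+\Per(X\cap Y)\le\Per(X)+\Per(Y)$ and the divergence theorem,
\begin{align*}
\Per(F)-\Per(F^+)&\ge\Per(F\cup\Omega^+_{t'})-\Per(\Omega^+_{t'})\ge\int_{U^+}\dv\xi^+,\\
\Per(F)-\Per(F^-)&\ge\Per(F\cap\Omega^-_{t'})-\Per(\Omega^-_{t'})\ge-\int_{U^-}\dv\xi^- .
\end{align*}
The integral in $I_h(F;E)$ equals $\int_F\sd(\cdot,E)-\int_E\sd(\cdot,E)$. Together with
\eqref{order} and \eqref{vol}, this gives
\begin{equation}\label{key}
0\ge I_h(F;E)-I_h(F^\pm;E)\ge
\int_{U^\pm}\pm\Big(\dv\xi^\pm+\frac{d^\pm(x,t)}h-\ell^\pm\Big)dx .
\end{equation}

4. We check that the integrand is positive for small $h$. On $U^\pm$ we have
$\pm d^\pm(x,t')\ge0$. Where $|d^\pm(x,t')|\ge\kappa/2$, the integrand is at least
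$\kappa/(2h)-C$. At the remaining points $\dv\xi^\pm=\Delta d^\pm(x,t')$ and
$$\pm\frac{d^\pm(x,t)}h\ge\pm\frac{d^\pm(x,t)-d^\pm(x,t')}h=\mp d_t^\pm(x,t')+o(1),$$
so the integrand is at least $\delta-o(1)$ by \eqref{strict} and \eqref{vol}. Thus \eqref{key}
forces $|U^\pm|=0$. Radial functions are continuous, so \eqref{trap} holds for $k+1$.
\end{proof}

\begin{rem}\label{scheme}
In \cite{KK} the speed bound is written as $d_H(\partial(F\cap E),\partial E)\le Mh$. When
$Mh\ge2R_0$, that admissible class and ours both equal $S_{r_0,R_0}$, so in this range
Theorem~\ref{mm} applies verbatim to the scheme of \cite{KK}. When $Mh<r_0$, our condition is
the half of theirs which keeps $\partial(F\cap E)$ within distance $Mh$ of $\partial E$. It
expresses the law $V\ge-M$ that the constraint is meant to encode. The other half asks for more
than this law, since under $V=-M$ the vertex of a convex cone of half-angle $\alpha$ recedes by
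$Mh/\sin\alpha$ in time $h$. It need not pass from $F$ to $F^+$, and we make no claim about the
scheme that retains it with $M$ fixed as $h\to0$.
\end{rem}

\section{Long-time Behavior}\label{s6}

In this section $\lambda[s]=s^\gamma$ with $\gamma<-1/n$. Unmarked integrals are taken over
$\partial\Omega_t$.

\medskip

{\bf Proof of Theorem \ref{T3}:}
1. Take $R>2\rho$ so large that $\overline{\Omega_0}\subset B_R$ and
$|B_{R-2\rho}|^\gamma<(n-1)/R$. This is possible as $n\gamma<-1$. At a first contact of
$\partial\Omega_t$ with $\partial B_R$, touching would give $|\Omega_t|^\gamma\ge(n-1)/R$,
while $B_{R-2\rho}\subset\Omega_t$ by Lemma~\ref{geom}. So there is no contact, and
$\Omega_t\in S_{r_1,R}$ for all $t$. By Lemma~\ref{reg}(a), the radial functions $f(\cdot,t)$,
$t\ge1$, are bounded in each $C^k$.

\smallskip

2. Let $\cD(t)=\int V^2$, and let $A$ be the second fundamental form. Under normal motion we
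have $\partial_t\,dS=HV\,dS$ and $\partial_tH=-\Delta V-|A|^2V$. Hence
\begin{equation}\label{diss}
\frac d{dt}J(\Omega_t)=-\cD,\qquad \cD'=-2Q_t(V)+\int HV^3,
\end{equation}
where
$$Q_t(\varphi)=\int\big(|\nabla\varphi|^2-|A|^2\varphi^2\big)
-\lambda'[|\Omega_t|]\Big(\int\varphi\Big)^2 .$$
By Step 1, $\cD$ is integrable on $[1,\infty)$ and $\cD'$ is bounded there. So $\cD\to0$, and
the uniform derivative bounds give $\max|V|\to0$. Consequently each subsequential $C^\infty$
limit of $\partial\Omega_t$ as $t\to\infty$ has constant mean curvature, equal to $\lambda$ of
the enclosed volume. By Alexandrov's theorem \cite{Ale}, a closed connected embedded
hypersurface of constant mean curvature is a round sphere. The radius of the limit must then be
$r_\infty$.

\smallskip

3. We claim that $Q_t(V)\ge c\,\cD(t)$ for some $c>0$ and all large $t$. Otherwise
$Q_{t_k}(V)<\cD(t_k)/k$ along a sequence $t_k\to\infty$, and in particular $\cD(t_k)>0$. We may
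assume that $\partial\Omega_{t_k}$ converges smoothly to a sphere $\Sigma$ of radius
$r_\infty$. The functions $V/\sqrt{\cD}$ at the times $t_k$, viewed on $\Sp$, are bounded in
$H^1$. Along a subsequence they converge to some $\varphi$, weakly in $H^1$ and strongly in
$L^2$. We have $\int V\nu=0$, because $\int\nu=\int H\nu=0$ on any closed hypersurface. Writing
$Q$ for the quadratic form of $\Sigma$, we obtain
$$\int_\Sigma\varphi^2=1,\qquad\int_\Sigma\varphi\,\nu=0,\qquad Q(\varphi)\le0 .$$
Thus $\varphi=a+\psi$, where $a$ is constant and $\psi$ contains only spherical harmonics of
degree at least two. On $\Sigma$,
$$\int_\Sigma|\nabla\psi|^2\ge\frac{2n}{r_\infty^2}\int_\Sigma\psi^2,\qquad
|A|^2=\frac{n-1}{r_\infty^2},\qquad
\lambda'[|B_{r_\infty}|]\,\Per(B_{r_\infty})=\frac{n(n-1)\gamma}{r_\infty^2}.$$
Since $1+n\gamma<0$, we reach the contradiction
$$r_\infty^2\,Q(\varphi)\ge(n+1)\int_\Sigma\psi^2-(n-1)(1+n\gamma)\int_\Sigma a^2>0 .$$

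4. By \eqref{diss} and Steps 2 and 3, $\cD'\le-c\,\cD$ for large $t$. As $f_t=WV$, it follows
that $\|f_t\|_{L^2(\Sp)}\le Ce^{-ct/2}$. So $f(\cdot,t)$ converges exponentially fast in $L^2$.
Interpolating with the bounds of Step 1, we get exponential convergence in each $C^k$. By
Step 2 the limit is a sphere of radius $r_\infty$. \hfill$\Box$

\appendix

\section{Regularity}

We use two classical results. Let $P_r=B_r\times(-r^2,0]\subset\R^{n-1}\times\R$.

\smallskip

\noindent(P1) \emph{H\"older gradient estimate} \cite[Chapter VI, Theorem 1.1]{LSU}. Let
$v\in C^{2,1}(\overline{P_1})$ solve $v_s=a^{ij}(y,v,Dv)v_{ij}+b$. Suppose that $v$, $Dv$ and
$b$ are bounded, and that $a^{ij}$ is uniformly elliptic and bounded in $C^1$ on the range of
its arguments. Then $Dv$ is bounded in $C^{\alpha,\alpha/2}(P_{3/4})$. The bound and the
exponent $\alpha\in(0,1)$ depend only on these data.

\smallskip

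\noindent(P2) \emph{Schauder theory} \cite[Chapter IV]{LSU}. Consider a linear uniformly
parabolic equation whose coefficients and right side are in $C^{\alpha,\alpha/2}$. Its bounded
classical solutions satisfy interior $C^{2+\alpha,1+\alpha/2}$ estimates. On
$\Sp\times[0,\tau]$, $\tau\le1$, the initial value problem with $C^{2+\alpha}$ data has a unique
solution, whose $C^{2+\alpha,1+\alpha/2}$ norm is bounded in terms of the data, independently
of $\tau$.

\begin{proof}[Proof of Lemma~\ref{reg}]
(a) Write \eqref{radial} as $w_t=a^{ij}\nabla_{ij}w+b$. The bound $L$ makes $a^{ij}$ bounded and
uniformly elliptic. It also confines the volume to a compact subset of $(0,\infty)$, so $b$ is
bounded. For $\theta_0\in\Sp$, $0<\mu\le1$ and $t\ge s$, the maximum principle for this linear
equation gives
$$\pm\big(w(\theta,t)-w(\theta_0,s)\big)\le
L\mu+\frac L\mu|\theta-\theta_0|^2+\frac C\mu(t-s).$$
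Taking $\theta=\theta_0$ and $\mu=\min\{\sqrt{t-s},1\}$, and recalling that $|w|\le L$, we
obtain the H\"older bound in time. In particular $\eta(t)=\lambda[|\Omega_t|]$ is bounded in
$C^{1/2}$.

Fix $t_0>0$ and normal coordinates centered at any point of $\Sp$. Let
$\mu=\frac12\min\{\sqrt{t_0},1\}$ and
$$v(y,s)=\mu^{-1}\big(w(\mu y,t_0+\mu^2s)-w(0,t_0)\big)\qquad\hbox{on }P_1 .$$
Then $v$ and $Dv$ are bounded, and $v$ satisfies the hypotheses of (P1) with constants that do
not depend on $t_0$. So on $P_{3/4}$ its equation has H\"older coefficients and right side,
and (P2) bounds $v$ in $C^{2+\alpha,1+\alpha/2}(P_{1/2})$. As $\eta$ does not depend on $y$, we
may take difference quotients in $y$ and apply (P2) repeatedly. This bounds $D^{k+2}v$ and
$D^kv_s$ in $C^{\alpha,\alpha/2}(P_{1/4})$ for each $k$. Scaling back proves (a).

(b) Fix $\alpha\in(0,1)$. Let $X$ be the closed convex set of functions $v$ on
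$\Sp\times[0,\tau]$ with
$$\|v-w_0\|_{C^{\alpha,\alpha/2}}+\|Dv-Dw_0\|_{C^{\alpha,\alpha/2}}\le1 .$$
For $v\in X$, evaluate $a^{ij}$ and $b$, including the volume term, at $v$. Let $\tilde v$ solve
the resulting linear equation with initial value $w_0$. By (P2), $\tilde v$ is bounded in
$C^{2+\alpha,1+\alpha/2}$ in terms of $\|w_0\|_{C^3}$. Since $\tilde v-w_0$ vanishes at $t=0$,
we have $\tilde v\in X$ once $\tau$ is small in terms of this bound. The map $v\mapsto\tilde v$
is compact and continuous, so Schauder's fixed point theorem provides a solution.
\end{proof}

\end{document}
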